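\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, tikz, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{obs}{Observation}
\newtheorem{propos}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Drawing outerplanar graphs using two edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alon and Feldheim that the vertices of
any outerplanar graph can be placed at distinct points of the plane so that
its edges have at most three different lengths. The proof shows that two
lengths are enough, and that any two with a transcendental ratio will do. The
number two is best possible, and this answers a question of the same authors.
\end{abstract}

\section{Introduction}

A \emph{degenerate drawing} of a graph places its vertices at distinct points
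of the plane and represents its edges by straight segments, whose lengths are
the \emph{edge-lengths}. It is a \emph{drawing} if, in addition, no vertex
lies in the interior of an edge. The least number of different edge-lengths
with which a graph has a (degenerate) drawing is its \emph{(degenerate)
distance-number}.

A finite graph is \emph{outerplanar} if it has a plane embedding with every
vertex on the outer face. Carmi, Dujmovi\'c, Morin and Wood \cite{CDMW} asked
whether such graphs have bounded degenerate distance-number. Alon and Feldheim
\cite{AF} showed that they do, in the following form.

\begin{thm}[Alon and Feldheim]\label{thm:three}
For almost all $(a,b,c)\in(0,1)^3$, each outerplanar graph admits a degenerate
drawing whose edge-lengths all belong to $\{a,b,c\}$.
\end{thm}

We give a simpler proof, in which the third length turns out to be unnecessary.

\begin{thm}\label{thm:two}
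If $a,b>0$ and $b/a$ is transcendental, then each outerplanar graph admits a
degenerate drawing whose edge-lengths all belong to $\{a,b\}$.
\end{thm}

Theorem~\ref{thm:three} follows at once, since the triples $(a,b,c)$ with
$b/a$ algebraic lie in countably many planes, and so form a set of measure
zero. In what follows the plane is identified with $\C$.

\section{Background and Motivation}

Distance-numbers were defined in \cite{CDMW}. For complete graphs, finding the
degenerate distance-number is the distinct distances problem of Erd\H{o}s
\cite{Erd}. For outerplanar graphs, one length does not suffice. Indeed, join
a vertex to all vertices of a seven-vertex path. If all edges have the same
length, then these seven vertices lie at the corners of one regular hexagon,
and two of them coincide. Alon and Feldheim \cite[Problem~3]{AF} asked whether
the largest degenerate distance-number of an outerplanar graph is two. By
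Theorem~\ref{thm:two} it is. We know of no earlier answer.

Our proof owes its framework to \cite{AF}. There, a universal outerplanar
graph is cut into rhombi, its vertices are mapped to polynomials, and generic
points of the unit circle are substituted for the variables. A parity rule
gives each rhombus one of two angles. Most of the work lies in showing that
the polynomials are distinct. This is done by encoding each vertex by a
sequence of forward steps and turns, computing its polynomial from the code,
and tracing the effect of the first difference between two codes. Bakhajian
and Feldheim \cite{BF} developed the same encoding further to prove that the
distance-number of an outerplanar graph is at most $13$.

The strips below are the straight runs of rhombi of \cite{AF}, and we too use
parity. The difference is that all our rhombi have the same angle, and parity
decides to which \emph{side} of its first edge a strip extends. Two strips
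that leave a vertex in the same round then go in opposite directions. As a
result, a look at leading coefficients shows that the polynomials are
distinct, and neither an encoding of the vertices nor a formula for their
images is needed.

\section{Preliminaries}

{\bf Outerplanarity and $T^*$.} Start with a single edge, the \emph{root}. For
each edge $uv$ that is created, create a new vertex $w$, the \emph{apex} of
$uv$, and two new edges $uw$ and $vw$, the \emph{children} of $uv$. As in
\cite{AF}, the resulting infinite graph is denoted by $T^*$. Under the child
relation its edges form a complete binary tree, and each vertex other than the
ends of the root is the apex of exactly one edge. The following fact is
standard.

\begin{obs}\label{obs:universal}
Every outerplanar graph $G$ is isomorphic to a subgraph of $T^*$.
\end{obs}
\begin{proof}
After enlarging $G$, we may assume that it is a triangulated polygon. Map one
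of its sides $uv$ to the root, and map the third vertex $w$ of the triangle on
$uv$ to the apex of the root. Deleting the edge $uv$ leaves two smaller
triangulated polygons (possibly single edges), which have $uw$ and $vw$ as
sides and share only $w$. By induction they embed in the two copies of $T^*$
that grow from the children of the root, and these copies share only the image
of $w$.
\end{proof}

Thus it is enough to prove the following.

\begin{propos}\label{prop:main}
If $a,b>0$ and $b/a$ is transcendental, then $T^*$ admits a degenerate drawing
whose edge-lengths all belong to $\{a,b\}$.
\end{propos}

{\bf Covering $T^*$ by strips.} Let $e$ be an edge of $T^*$, with its ends
named $u_0$ and $v_0$ in either order. For $j\ge0$, let $u_{j+1}$ be the apex
of $u_jv_j$ and let $v_{j+1}$ be the apex of $v_ju_{j+1}$. The \emph{strip} on
$e$ consists of
\[
\text{the \emph{rungs} } u_jv_j,\qquad
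\text{the \emph{diagonals} } v_ju_{j+1},\qquad
\text{the \emph{rails} } u_ju_{j+1},\ v_jv_{j+1},
\]
for $j\ge 0$ (see Figure~\ref{fig:strips}). Its \emph{new vertices} are the
$u_j$ and $v_j$ with $j\ge1$.

We cover $T^*$ in rounds $n=0,1,2,\dots$. Let $E_0$ consist of the root. In
round $n$ we take one strip on each edge of $E_n$, and let $E_{n+1}$ be the
set of rails of these strips.

\begin{obs}\label{obs:cover}
However the ends are named in each round, every edge of $T^*$ is a rung or a
diagonal of exactly one of the strips, and every vertex other than the ends of
the root is a new vertex of exactly one of them.
\end{obs}
\begin{proof}
The rungs and diagonals $u_0v_0,\ v_0u_1,\ u_1v_1,\dots$ of the strip on $e$
form a path descending from $e$ in the binary tree of edges. Deleting this
path from the subtree rooted at $e$ leaves precisely the subtrees rooted at
the rails. Hence the paths of different strips are disjoint, and an edge of
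depth $k$ lies on one of them by the end of round $k$. The new vertices of a
strip are the apexes of the edges on its path, which gives the second claim.
\end{proof}

\section{Two Distances Suffice for Degenerate Drawings}

We define a map $\psi$ from the vertices of $T^*$ to $\Z[x]$ in
Section~\ref{subs:def} and show that it is one-to-one in
Section~\ref{subs:inj}. In Section~\ref{subs:end} we substitute a number for
$x$ to obtain Proposition~\ref{prop:main}.

\subsection{The definition of $\psi$}\label{subs:def}

Call $p\in\Z[x]$ \emph{even} or \emph{odd} according to the parity of the
integer $p(1)$. Map the ends of the root to $0$ and $1$. We extend $\psi$ round
by round. Let $V_n$ be the set of vertices mapped before round $n$, and assume
the following, which is clear for $n=0$:
\begin{equation}\label{eq:inv}
\begin{gathered}
\text{the images of the vertices of $V_n$ have degree at most $n$, and}\\
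\text{the images of the two ends of each edge of $E_n$ differ by $\pm x^n$.}
\end{gathered}
\end{equation}
Then each $e\in E_n$ has one end with an even image and one with an odd image.
\emph{Name the even end $u_0$ and the odd end $v_0$.} Put
$d=\psi(v_0)-\psi(u_0)=\pm x^n$, and map the new vertices of the strip on $e$
by
\begin{equation}\label{eq:def}
\psi(u_j)=\psi(u_0)+jxd,\qquad \psi(v_j)=\psi(v_0)+jxd .
\end{equation}
The difference along each rail is $xd=\pm x^{n+1}$, so \eqref{eq:inv} holds
for $n+1$. By Observation~\ref{obs:cover}, every vertex of $T^*$ is mapped
exactly once. The differences along the rungs and diagonals are
\begin{equation}\label{eq:edges}
\psi(v_j)-\psi(u_j)=\pm x^n,\qquad \psi(v_j)-\psi(u_{j+1})=\pm x^n(1-x).
\end{equation}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x={(1.2cm,0cm)},y={(0.311cm,1.159cm)}]
\foreach \k in {0,2}{
  \foreach \s in {0,1}{
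    \draw (\k,\s)--(\k,\s+1)--(\k+1,\s+1)--(\k+1,\s);
    \draw[dashed] (\k+1,\s)--(\k,\s+1);
    \draw (\k+1,-\s)--(\k+1,-\s-1)--(\k+2,-\s-1)--(\k+2,-\s);
    \draw[dashed] (\k+1,-\s)--(\k+2,-\s-1);
  }
}
\foreach \k in {0,1,2,3}{
  \draw[dotted] (\k,2)--(\k,2.4);
  \draw[dotted] (\k+1,-2)--(\k+1,-2.4);
}
\draw[very thick] (0,0)--(4,0);
\foreach \k in {0,2,4}{\node[circle,draw,fill=black,inner sep=1.8pt] at (\k,0) {};}
\foreach \k in {1,3}{\node[circle,draw,fill=white,inner sep=1.8pt] at (\k,0) {};}
\foreach \s in {0,1,2}{
  \node[above left] at (0,\s) {$u_{\s}$};
  \node[above right] at (1,\s) {$v_{\s}$};
}
\end{tikzpicture}
\caption{Four consecutive edges of $E_n$ (thick) and the strips on them, for a
value of $x$ on the unit circle. Even ends are black, odd ends are white, and
diagonals are dashed.}
\label{fig:strips}
\end{figure}

\subsection{Showing that $\psi$ is one-to-one}\label{subs:inj}

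\begin{propos}\label{prop:inj}
The map $\psi$ is one-to-one.
\end{propos}
\begin{proof}
It is one-to-one on $V_0$. Suppose that it is one-to-one on $V_n$, and let $w$
be a new vertex of the strip on some $e\in E_n$. By \eqref{eq:def},
\[
\psi(w)=\psi(z)+jxd,
\]
where $j\ge1$, $d=\pm x^n$, and $(z,w)$ is $(u_0,u_j)$ or $(v_0,v_j)$. Since
$\psi(z)$ has degree at most $n$, the polynomial $\psi(w)$ has degree exactly
$n+1$, and so is not the image of a vertex of $V_n$.

It remains to recover $w$ from $\psi(w)$. The absolute value of the leading
coefficient is $j$, its sign gives $d$, and the lower terms form $\psi(z)$. By
the naming rule, the other end of $e$ has image $\psi(z)+d$ if $\psi(z)$ is
even, and $\psi(z)-d$ if $\psi(z)$ is odd. As $\psi$ is one-to-one on $V_n$,
this identifies $z$ and $e$, and together with $j$ they determine $w$. Hence
$\psi$ is one-to-one on $V_{n+1}$.
\end{proof}

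\subsection{From polynomials to the plane}\label{subs:end}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By symmetry we may assume that $b<a$. Choose $\zeta\in\C$ with $|\zeta|=1$ and
$|1-\zeta|=b/a$. Since $(b/a)^2=2-\zeta-\zeta^{-1}$, the number $\zeta$ is
transcendental, so distinct polynomials in $\Z[x]$ take distinct values at
$\zeta$. Place each vertex $w$ at the point $a\cdot\psi(w)(\zeta)$. These
points are distinct by Proposition~\ref{prop:inj}. Every edge is a rung or a
diagonal by Observation~\ref{obs:cover}, so by \eqref{eq:edges} its length is
$a|\zeta^n|=a$ or $a|\zeta^n(1-\zeta)|=b$.
\end{proof}

With Observation~\ref{obs:universal}, this proves Theorem~\ref{thm:two}, and
hence Theorem~\ref{thm:three}.

\subsection{Open problems}

The conclusion of Theorem~\ref{thm:two} fails when $b/a=1$, and our argument
does not cover any other algebraic ratio.

\begin{problem}
For which algebraic ratios $b/a$ does the conclusion of Theorem~\ref{thm:two}
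hold?
\end{problem}

The construction makes no attempt to keep vertices out of the interiors of
edges. When this is required, the number of lengths needed is at least two
and, by \cite{BF}, at most $13$. Its exact value is left open there.

\begin{problem}
Does every outerplanar graph have distance-number at most two?
\end{problem}

\end{document}
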